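\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
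\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title[Cusp polynomial orbifolds and curves of any genus]{Mirror symmetry between cusp polynomial Landau--Ginzburg orbifolds and orbifold curves of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f=x_1^{a_1'}+x_2^{a_2'}+x_3^{a_3'}-c^{-1}x_1x_2x_3$ and let $G$ be a group of diagonal symmetries of $f$. Basalaev and Takahashi showed that a Frobenius manifold satisfying a list of axioms attached to $(f,G)$ is that of an orbifold projective line.

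We prove a mirror theorem with no such hypothesis, for all exponents and all $G$. The category of $G$--equivariant matrix factorizations of $f$ has a distinguished primitive form. The resulting formal Frobenius supermanifold, including all twisted and odd directions, is isomorphic to that of the Gromov--Witten theory of an abelian cover of $\PP^1_{a_1',a_2',a_3'}$. This cover can have any genus. It is an orbifold projective line exactly when every element of $G$ fixes a non--zero vector. In all other cases the Frobenius manifold is nowhere semisimple.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Genus zero mirror symmetry compares two Frobenius manifolds. One is built from the unfolding of a singularity and a primitive form of K.~Saito. The other is built from the Gromov--Witten theory of a variety or orbifold $\mathcal X$, and is denoted by $M_{\mathcal X}$. A basic example is the \emph{cusp polynomial}
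\[
 f=x_1^{a_1'}+x_2^{a_2'}+x_3^{a_3'}-c^{-1}x_1x_2x_3
\]
of a triple of positive integers $A'=(a_1',a_2',a_3')$. It has a primitive form $\zeta^\infty$ whose Frobenius manifold $M_f^\infty$ is that of the orbifold projective line $\PP^1_{A'}$ \cite{IST,SaT,MR,MS,ShT}.

\subsection*{Adding a symmetry group}
Let $G$ be a group of diagonal symmetries of $f$. Its character group $\hG$ is the Galois group of an orbifold covering $\cC\to\PP^1_{A'}$. The genus $j_G$ of $\cC$ and the list $A$ of orders of its orbifold points are the invariants attached to $(f,G)$ by Ebeling and Takahashi \cite{ET}.

Basalaev and Takahashi \cite{BT} proposed seven axioms for a Frobenius manifold of the pair $(f,G)$. Their main theorem says that a manifold satisfying them is isomorphic to $M_{\PP^1_{A,\Lambda}}$, where $\Lambda$ records the positions of the orbifold points. Two questions remain. The axioms are not derived from a deformation theory of $(f,G)$. Moreover, the algebra entering one of them is constructed only when $j_G=0$.

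An intrinsic candidate is provided by Tu's categorical Saito theory \cite{Tu} of the category $\MF_G(f)$ of equivariant matrix factorizations. Its twisted directions are noncommutative deformations, and they are hard to compute. Tu proved a mirror theorem for the quintic along the marginal direction. He and Li \cite{HL} recently treated all directions for $x^p+y^q$, where the theory is generically semisimple. For ADE singularities see \cite{BR,B26}. For orbifold spheres, the two--torus and punctured surfaces, isomorphisms of rings have been obtained by Floer theory \cite{ACHL,CL,HJL}.

\subsection*{Results}
We answer both questions.

\begin{theorem*}[Theorem~\ref{thm:main} below]
For every $A'$ and every $G$, the category $\MF_G(f)$ has exactly one $\hG$--invariant primitive form extending $\zeta^\infty$. Its Frobenius supermanifold $M^\infty_{(f,G)}$ is isomorphic to a formal germ of $M_\cC$.
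\end{theorem*}

Here $c\neq0$ is arbitrary, except that it is taken small, as in \cite{BT}, when $f$ is simple elliptic.

\begin{corollary*}
If $j_G=0$, then $M^\infty_{(f,G)}$ is a germ of $M_{\PP^1_{A,\Lambda}}$. If $j_G>0$, this fails for every primitive form of $\MF_G(f)$, even after discarding the odd directions.
\end{corollary*}

The theorem concerns genus zero invariants and diagonal groups. We make no claim about higher genus categorical invariants or about groups that permute the variables.

\subsection*{Method}
No twisted correlator is computed. Along the $G$--invariant unfolding, we show that each even twisted sector, on either side, is the Gauss--Manin system of a polynomial in one variable. The pairing then determines the products of twisted sectors along this locus. A rigidity statement at its generic point determines the whole even potential. This last step adapts the reconstruction of semisimple Frobenius manifolds from one point \cite{Dub,Te,CDG} to algebras with a non--semisimple factor.

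The odd variables are controlled by spherical twists. They play the role that monodromy plays in Gromov--Witten theory in \cite{OP,Hu}.

\subsection*{Plan of the paper}
Sections~\ref{sec:objects}--\ref{sec:trivial} introduce the two sides and recall the case of the trivial group. Section~\ref{sec:HC} describes the cyclic homology of $\MF_G(f)$ along the invariant unfolding. The manifold $M^\infty_{(f,G)}$ and the main theorem appear in Section~\ref{sec:main}. The proof occupies Section~\ref{sec:proof}, and Section~\ref{sec:examples} contains examples.

\section{Cusp polynomial and its mirror orbifold curve}\label{sec:objects}

\subsection{Cusp polynomial}
Put $\chi_{A'}=\sum_i1/a_i'-1$ and consider the unfolding
\[
 F=s_0+\sum_{i=1}^3p_i(x_i)-c^{-1}x_1x_2x_3,\qquad
 p_i(x)=x^{a_i'}+\sum_{j=1}^{a_i'-1}s_{i,j}x^j .
\]
Let $D=\CC$ if $\chi_{A'}\ne0$, and let $D$ be a sufficiently small disc around $0$ if $\chi_{A'}=0$. Fix $c_0\in D\setminus\{0\}$. From now on $f$ is the value of $F$ at $(s,c)=(0,c_0)$, and $\cS$ is the formal neighbourhood of this point.

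If $\chi_{A'}>0$ we consider $f$ near all its critical points, and otherwise only near the origin. Then $v\mapsto[\p_vF]$ identifies $\cT_\cS$ with the Jacobian algebra of $F$. The class $[F]$ corresponds to the Euler field $E$, for which $s_0$, $s_{i,j}$, $c$ have degrees $1$, $1-j/a_i'$, $\chi_{A'}$.

\subsection{Symmetry group}
Let $G$ be a group of diagonal matrices preserving $f$. Its diagonal entries are characters $\alpha_1,\alpha_2,\alpha_3$ that generate $\hG$ and satisfy $\alpha_1\alpha_2\alpha_3=1$. Set
\[
 K_i=\ker\alpha_i,\qquad n_i=|K_i|,\qquad m_i=|G/K_i|,\qquad a_i=a_i'/m_i .
\]
The groups $K_i$ are cyclic and intersect pairwise trivially. Write $N_g=\dim\Fix(g)$. For $g\in K_i\setminus\{\id\}$ the fixed locus is the $i$--th axis. The remaining non--trivial elements have $N_g=0$, and we denote their number by $2j_G$. Thus
\begin{equation}\label{eq:order}
 |G|=1+2j_G+\sum_i(n_i-1).
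\end{equation}

The invariant locus $\cS^G$ is given by $s_{i,j}=0$ for $m_i\nmid j$. On it we have $s_0+p_i(x)=P_i(x^{m_i})$, where
\[
 P_i(y)=y^{a_i}+\sum_{j=1}^{a_i-1}s_{i,jm_i}y^j+s_0 .
\]
If $a_i>1$, then $P_i'/a_i$ is a Weierstrass polynomial whose constant term is not in the square of the maximal ideal. So $P_i'$ is irreducible over the fraction fields of $\cO_{\cS^G}$ and of $\CC[[s]]$.

Let $I=\{i\mid n_i>1\}$. For $i\in I$ and $k\neq i$ we have $m_k>1$, so over $\cS^G$ the derivative $\p F/\p x_k$ vanishes on the $i$--th axis. Restriction to this axis therefore gives a surjective algebra homomorphism
\begin{equation}\label{eq:rho}
 \rho_i:\cT_{\cS^G}\to\Jac(P_i)=\cO_{\cS^G}[y]/(P_i'),\qquad v\mapsto[\p_vP_i].
\end{equation}

\subsection{Orbifold curve}
The orbifold fundamental group of $\PP^1_{A'}$ is generated by loops $\gamma_i$ with $\gamma_i^{a_i'}=\gamma_1\gamma_2\gamma_3=1$. The surjection $\gamma_i\mapsto\alpha_i$ onto $\hG$ defines a connected \'etale covering of orbifolds
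\[
 \pi:\cC\to\PP^1_{A'} .
\]
Over the $i$--th special point lie $n_i$ points of order $a_i$, and they form a torsor under $\hG/\langle\alpha_i\rangle=\widehat{K_i}$. By the Riemann--Hurwitz formula and \eqref{eq:order}, the coarse curve has genus $j_G$:
\begin{equation}\label{eq:RH}
 2-2j_G=|G|\Big(\sum_i\frac1{m_i}-1\Big).
\end{equation}
The orbifold Euler number is $\chi_\cC=|G|\chi_{A'}$. When $j_G=0$, the curve $\cC$ is the line $\PP^1_{A,\Lambda}$ of \cite{BT}.

\section{Frobenius manifolds of curves and singularities}\label{sec:frob}

A formal Frobenius supermanifold is given on the formal neighbourhood of $0$ in a super vector space $V$. Its data are a constant metric $\eta$, a constant unit $e$, an Euler field $E$ and a potential $\cF$, whose third derivatives define the product $\circ$. Potentials are taken modulo terms of degree at most two.

The conformal dimension is always one. Thus $E\cF=2\cF$, and $\mu(v)=v/2-\p_vE$ is an $\eta$--skew operator on $V$. The even subspace $V^\ev$ is an ordinary Frobenius manifold.

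\subsection{Gromov--Witten theory}
We refer to \cite{AGV} for the definitions. The orbifold cohomology of $\cC$ is spanned by $1$, the point class $H$, the odd part $H^1(\cC)$, and twisted classes $\Delta_{p,j}$. Here $p$ is an orbifold point of order $a_p$ and $0<j<a_p$. Denote the coordinates by $t_0,t_H,\theta_l,t_{p,j}$, choosing the $\theta_l$ to be Darboux coordinates. Put $q=e^{t_H}$ and $\sigma=\sum_{l=1}^{j_G}\theta_{2l-1}\theta_{2l}$. The Euler field gives $t_0,q,\theta_l,t_{p,j}$ the degrees $1,\chi_\cC,1/2,1-j/a_p$.

A constant map with a twisted marking has an orbifold point as its image. Hence
\begin{equation}\label{eq:deg0}
 \cF_\cC=\frac{t_0^2t_H}2+t_0\sigma+\sum_p\Big(\frac{t_0}{2a_p}\sum_jt_{p,j}t_{p,a_p-j}+\cG_{a_p}(t_{p,\bullet})\Big)+O(q),
\end{equation}
where $\cG_a$ is a polynomial. If $j_G>0$, all genus zero maps are constant and the term $O(q)$ is absent.

By homogeneity, the quantum part of $\cF_\cC$ is a polynomial in $q$ and $t_{p,j}$ if $\chi_\cC>0$, and lies in $\CC[q][[t_{p,j}]]$ if $\chi_\cC<0$. If $\chi_\cC=0$, it is a polynomial in the $t_{p,j}$ whose coefficients converge for small $q$ \cite{SaT,MR}.

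The group $\hG$ acts on the orbifold cohomology and splits it into eigenspaces indexed by $g\in G$. The invariant part is spanned by $1$, $\pi^*H=|G|H$, and the classes $\pi^*\Delta_{i,jm_i}=\sum_{p\mapsto i}\Delta_{p,j}$.

\begin{lemma}\label{lem:cover}
For $t$ in the span of $1$, $H$ and the $\Delta_{i,jm_i}$ we have $\cF_\cC(\pi^*t)=|G|\,\cF_{\PP^1_{A'}}(t)$.
\end{lemma}
\begin{proof}
Take a genus zero twisted stable map to $\PP^1_{A'}$ with markings in these sectors. The pullback of $\pi$ has trivial monodromy at the markings. By induction from the leaves of the dual tree it has trivial monodromy at the nodes, so it is a trivial torsor. The lifts of the map to $\cC$ therefore form a $\hG$--torsor. Thus the corresponding map of moduli stacks is \'etale of degree $|G|$. Since $\pi$ is \'etale, the obstruction theory and the virtual class pull back.
\end{proof}

\subsection{Singularity theory}\label{sec:An}
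For a formal family $W$ of functions of $n$ variables with isolated critical points, let $\cH(W)$ be the cohomology of $(\Omega^\bullet[[z]],\,zd+dW\wedge)$. It is free and concentrated in degree $n$. It carries the higher residue pairing and the connection
\begin{equation}\label{eq:GM}
 \nabla_v=\p_v+\frac{\p_vW}z,\qquad \nabla_{z\p_z}=z\p_z-\frac Wz-\frac n2 .
\end{equation}

We recall the classical case $W=P_i$, with $a=a_i>1$. A translation $w=y+\mathrm{const}$ gives $P_i=w^a+\sum_{l=0}^{a-2}b_lw^l$. The residue metric on the $b$--space has flat coordinates $\tau_j=b_{j-1}+O(b^2)$, $0<j<a$. We call $\phi_j=\p P_i/\p\tau_j$ the \emph{flat basis} of $\Jac(P_i)$.

In the basis $[\phi_j\,dw]$ of $\cH(P_i)$ one has $\nabla_v=\p_v+z^{-1}C_v$, where $C_v$ is the matrix of multiplication by $\p_vP_i$ in the flat basis. At $s=0$ the basis vectors are $[y^{j-1}dy]$. They are eigenvectors of $\nabla_{z\p_z}$ with eigenvalues $j/a-1/2$.

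\section{Mirror symmetry for the trivial group}\label{sec:trivial}

Put $\cR=\cO(D)[[s]]$. This domain embeds both in $\cO_\cS$ and in $\CC[[s,c]]$. We keep the symbols $\cR$ and $s$ after restricting to $\cS^G$.

We need the following part of the known mirror theorem. It is proved in \cite{IST} for $\chi_{A'}>0$, in \cite{SaT,MR,MS} for $\chi_{A'}=0$, and in \cite{ShT} for $\chi_{A'}<0$. See \cite[Sections 3 and 4]{BT} for a summary.

\begin{theorem}\label{thm:trivial}
There is a primitive form $\zeta^\infty\in\cH(F)$ with flat coordinates $t=(t_0,t_{i,j},t_H)$ in which its Frobenius structure is that of $\PP^1_{A'}$. The functions $t_0$, $t_{i,j}$ and $t_H-\log c$ are homogeneous elements of $\cR$. At $s=c=0$ the functions $(t_0,t_{i,j})$ vanish, and their Jacobian matrix with respect to $s$ is the identity.
\end{theorem}

For $\chi_{A'}\neq0$, homogeneity extends the statement from small $c$ to all $c$. For $\chi_{A'}\le0$, it shows that $t_0$ and $t_{i,j}$ vanish along $s=0$. The frames $(\p_s,c\p_c)$ and $(\p_t)$ differ by an invertible matrix over $\cR$, because its determinant has degree zero and equals $1$ at $s=c=0$.

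The form $\zeta^\infty$ is $G$--invariant. Indeed, for $\chi_{A'}\ge0$ it is $d^3x$ times a function of $c$, and $G\subset\mathrm{SL}_3$. For $\chi_{A'}<0$ it is, up to a constant, the unique primitive form of minimal exponent one \cite{ShT}, and its leading term is a multiple of $d^3x$.

So $G$ acts linearly on the flat coordinates. By their normalization, $\cS^G$ is given by $t_{i,j}=0$ for $m_i\nmid j$. We write $(M_f^\infty)^G$ for this Frobenius submanifold \emph{with the metric multiplied by $|G|$}.

From now on $M_\cC$ denotes the formal germ at the point $\pi^*t(0,c_0)$. By Lemma~\ref{lem:cover},
\begin{equation}\label{eq:inv}
 \pi^*t:\ (M_f^\infty)^G\xrightarrow{\ \sim\ }(M_\cC)^{\hG}.
\end{equation}
Along this locus all structure constants of $M_\cC$ belong to $\cR$. An identity between them, or the non--vanishing of a polynomial in them, can thus be checked in $\CC[[s,c]]$.

\section{Cyclic homology of a cusp polynomial}\label{sec:HC}

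\subsection{Categorical Saito theory}
Let $\cD$ be a smooth, proper, Calabi--Yau $\ZZ/2$--graded dg category whose Hodge--to--de Rham spectral sequence degenerates. We use the following facts from \cite[Section 2]{Tu} and \cite{AT}. The last one is Barannikov's construction \cite{Bar}.

\begin{itemize}
\item[(C1)] The Hochschild dg Lie algebra of $\cD$ is homotopy abelian. Hence $\cD$ has a versal curved deformation over the formal neighbourhood $M$ of $0$ in $HH^*(\cD)$. The Kodaira--Spencer map is an isomorphism and transports the cup product to $\cT_M$.

\item[(C2)] The negative cyclic homology $\cE$ of this deformation is a free $\cO_M[[z]]$--module. It has a flat connection $\nabla$, which is Getzler's connection along $M$, and a flat non--degenerate pairing. The operators $z\nabla_v$ make $\cE/z\cE$ a free $\cT_M$--module of rank one, generated at the closed point by the Calabi--Yau class. The cyclic homology of any formal deformation of $\cD$ is a pullback of $\cE$. The construction is Morita invariant, so an autoequivalence of $\cD$ induces an automorphism of $(M,\cE)$.

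\item[(C3)] Let $\cE_0$ be the fibre at the closed point. A \emph{good splitting} is a graded subspace $V$ with $\cE_0=V[[z]]$, on which the pairing is independent of $z$, and such that $z^2\nabla_{\p_z}V\subset V+zV$. The identification $\cE_0=V[[z]]$ extends uniquely, over any formal deformation, to a trivialization in which $\nabla_v=\p_v+z^{-1}C_v$ with $C$ independent of $z$.

Let $\mu$ be the $z^0$--part of $\nabla_{z\p_z}$ on $V$. Primitive forms correspond bijectively to pairs $(V,\omega)$, where $\omega\in V$ is an eigenvector of $\mu$ that generates $\cE_0/z\cE_0$. The primitive form is the constant section $\omega$. Its Frobenius structure has flat coordinates $t:M\to V$ given by $dt=C\omega$, multiplication operators $C_v$, and metric given by the pairing. Parity on $V$ is shifted so that $\omega$ is even.
\end{itemize}

\begin{remark}
In \cite{Tu} the construction is written out over the even part of $M$. Homotopy abelianness holds for the whole Hochschild complex, and the connection and the pairing are given by multilinear formulas. With the Koszul sign rule the construction is therefore the same over all of $M$, as in \cite{Bar}. Odd parameters enter only in Lemma~\ref{lem:Sp} and Section~\ref{sec:odd}. The isomorphism of the even parts does not use them.
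\end{remark}

\subsection{The invariant unfolding}
For each critical value $\lambda$ under consideration, choose a $G$--stable affine neighbourhood of the corresponding critical points that contains no others. Let $\MF_G(f)$ be the idempotent completion of the sum, over $\lambda$, of the categories of equivariant matrix factorizations of $f-\lambda$ on these neighbourhoods. We retain $\lambda$ as a scalar curvature. Its only effect is to add $-\lambda/z$ to $\nabla_{z\p_z}$.

This category is smooth, proper and Calabi--Yau, with the Calabi--Yau structure given by $d^3x$ \cite{PV,Tu}. Its mixed complex is computed in \cite[Theorem 1.1 and Section 4]{CKS}. Restricting to $\Fix(g)$, twisting by the automorphism $g$ and applying the Hochschild--Kostant--Rosenberg (HKR) map gives a quasi--isomorphism to the sum of the $G$--invariant twisted de Rham complexes of the $\Fix(g)$. The cohomology of each summand has a single parity, which gives Hodge--to--de Rham degeneration.

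The group $\hG$ acts on $\MF_G(f)$ by tensor product. Adding the central curvature $F-f$ deforms the category over $\cS^G$. Let $\cE|_{\cS^G}$ be the cyclic homology of this deformation. We choose the signs of the curvature, of $z$ and of the pairing to match Section~\ref{sec:trivial} when $G$ is trivial.

\begin{proposition}\label{prop:HC}
There is an isomorphism of modules with connection
\[
 \cE|_{\cS^G}\cong\bigoplus_{g\in G}\cH(F|_{\Fix(g)})^G,
\]
under which $\alpha\in\hG$ acts on the summand $g$ by $\alpha(g)$. The induction functor gives an isomorphism $\Ind$ from $\cH(F)^G$ onto the summand $g=\id$. It multiplies the pairing by $|G|$.
\end{proposition}
\begin{proof}
Let $R_{g,\nu}$ be the functor that restricts a factorization to $\Fix(g)$ and takes the $\nu$--eigenspace of $g$. The $g$--component of the quasi--isomorphism above is $\sum_\nu\nu\,(R_{g,\nu})_*$, followed by the non--equivariant comparison. The latter consists of two inclusions into the curved category of quasi--factorizations, one from the factorizations and one from the curved algebra of functions, and of the HKR map on that algebra.

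All these functors are strict and linear over invariant functions. So they extend, independently of the parameters, to the curved deformations. The extended maps on completed complexes are quasi--isomorphisms, since they are so at the closed point. The connection is given on chains by universal formulas in the structure maps, so the functors commute with it.

It remains to treat the HKR map for the algebra of functions with curvature $W=F|_{\Fix(g)}$. In the notation of \cite{Tu}, put $\iota(h)=b^{1|1}(h)+zB^{1|1}(h)$ for a function $h$. On chains of length $l$ the connection is
\[
 \p_v+z^{-1}\iota(\p_vW),\qquad z\p_z-z^{-1}\iota(W)-l/2 .
\]
The HKR map turns $b^{1|1}(h)$ into multiplication by $h$. It turns $B^{1|1}(h)$, which inserts $h$ and a unit, into a multiple of $dh\wedge d$. This operator kills top forms, and top forms span the cohomology. We obtain \eqref{eq:GM}.

The action of $\hG$ is read off from $R_{g,\nu}$. Induced objects are $\hG$--invariant, so $\Ind$ lands in the identity summand. On $\cH(F)^G$ we have $\Res\Ind=|G|$. By adjunction, $\langle\Ind a,\Ind b\rangle=|G|\langle a,b\rangle$ at the closed point. The pairing on the right is the higher residue pairing \cite{Shk,BW}. By flatness the equality holds on $\cS^G$.
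\end{proof}

For $g\in K_i\setminus\{\id\}$, the substitution $y=x_i^{m_i}$ identifies the summand $g$ with $\cH(P_i)$. For $N_g=0$ the summand has rank one, and at $s=0$ it is $\CC[[z]]$ with the trivial connection.

\section{Frobenius manifold of the pair $(f,G)$}\label{sec:main}

\begin{proposition}\label{prop:prim}
The category $\MF_G(f)$ has exactly one $\hG$--invariant primitive form $\zeta^\infty_G$ whose pullback to $\cS^G$ is $\Ind\zeta^\infty$.
\end{proposition}
\begin{proof}
The splitting of such a form is $\hG$--stable, so $V=\bigoplus_gV_g$. The space $V_\id$ must be spanned by the vectors $z\nabla_v\Ind\zeta^\infty$ with $v\in T_0\cS^G$.

In a twisted summand $\nabla_{z\p_z}$ has no pole at $s=0$, so it must preserve $V_g$. For $N_g=1$ its eigenvectors are $z^n[y^{j-1}dy]$, and their eigenvalues $n+j/a_i-1/2$ are distinct. Hence $V_g$ is spanned by the $[y^{j-1}dy]$. Likewise $V_g=\CC\cdot1$ for $N_g=0$. This proves uniqueness.

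Conversely, these subspaces form a good splitting. On $V_\id$ this follows from Proposition~\ref{prop:HC}. By $\hG$--invariance, $V_g$ pairs only with $V_{g^{-1}}$. Two twisted eigenvectors with eigenvalues $\nu,\nu'$ pair to a multiple of $z^{\nu+\nu'}$, which is constant because $|\nu+\nu'|<1$.

Let $\omega$ be the value of $\Ind\zeta^\infty$ at the closed point. Then $\mu\omega=-\omega/2$. Modulo $z$, the vector $\omega$ generates the identity summand over $\Jac(f)^G$. That summand contains the Calabi--Yau class, so $\omega$ generates $\cE_0/z\cE_0$, and (C3) gives a $\hG$--invariant primitive form. By its uniqueness, the trivialization of (C3) over $\cS^G$ is the sum of those of the summands. So the pullback of the primitive form is $\Ind\zeta^\infty$.
\end{proof}

\begin{definition}
The Frobenius supermanifold of $\zeta_G^\infty$ is denoted by $M^\infty_{(f,G)}$.
\end{definition}

\subsection{Properties}
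The following statements replace the axioms of \cite{BT}. The first two are among those axioms, up to wording.

\begin{proposition}\label{prop:props}
The manifold $M^\infty_{(f,G)}$ has the following properties.
\begin{description}
\item[(grading)] $V=\bigoplus_{g\in G}V_g$, and the associated linear action of $\hG$ preserves the Frobenius structure.
\item[(invariant sector)] The Frobenius submanifold $V_\id$ is $(M_f^\infty)^G$.
\item[(axis sectors)] For $g\in K_i\setminus\{\id\}$ the space $V_g$ is even. It has a basis indexed by $0<j<a_i$, on which $\mu=j/a_i-1/2$. Along $\cS^G$, the matrix of multiplication by $v\in\cT_{\cS^G}$ in this basis is that of $\rho_i(v)$ in the flat basis of $\Jac(P_i)$.
\item[(odd sectors)] For $N_g=0$ the space $V_g$ is an odd line on which $\mu=0$. The potential is invariant under $\Sp(V^\odd)$.
\end{description}
\end{proposition}
\begin{proof}
An autoequivalence that preserves $V$ and $\omega$ preserves the Frobenius structure. In flat coordinates it acts through its action on $V$. This gives the grading.

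Over $\cS^G$ the form $C$ is the direct sum of the forms of the summands in Proposition~\ref{prop:HC}. The equation $dt=C\omega$ then shows that the classifying map $\cS^G\to M$ is an isomorphism onto $V_\id$, given by the flat coordinates of $\zeta^\infty$. Together with Section~\ref{sec:An} this proves everything except the last assertion, which is the next lemma.
\end{proof}

\begin{lemma}\label{lem:Sp}
The potential of $M^\infty_{(f,G)}$ is invariant under $\Sp(V^\odd)$.
\end{lemma}
\begin{proof}
Let $j_G>0$. By \eqref{eq:RH}, all $m_i\ge2$, and $m_i>2$ for at least two indices.

For $\beta\in\hG$ let $S_\beta$ be the stabilization of the residue field at the origin, twisted by $\beta$. The non--equivariant endomorphisms of this object have cohomology $\Lambda^\bullet\CC^3$ \cite{Dy}. No $\alpha_i$ is trivial, so the invariant part is $\Lambda^0\oplus\Lambda^3$. Thus $S_\beta$ is spherical, and the twist
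\[
 T_\beta=\mathrm{Cone}\big(\mathrm{Hom}(S_\beta,-)\otimes S_\beta\to\id\big)
\]
is an autoequivalence \cite{SeT}.

By additivity of cyclic homology, $\id-T_\beta$ factors on $\cE_0$ through the cyclic homology $\CC[[z]]$ of the ground field. Before the parity shift the latter is even, while the summands with $N_g=1,3$ are odd. So $T_\beta$ fixes $V^\ev$ pointwise. On the other summands it preserves the flat sections, which form $V^\odd$. There it acts as the transvection along $v_\beta=\mathrm{ch}(S_\beta)$.

Hence $T_\beta$ preserves the potential. Let $\mathfrak g\subset\mathfrak{sp}(V^\odd)=\mathrm{Sym}^2V^\odd$ be the Lie algebra of the stabilizer of the potential. The stabilizer is an algebraic group, so $v_\beta^2\in\mathfrak g$.

Up to a sign, $\eta(v_\beta,v_{\beta'})$ is the Euler form of $S_\beta$ and $S_{\beta'}$. This is the multiplicity of $\beta/\beta'$ in
\[
 \prod_i(1-\alpha_i)=\sum_i(\alpha_i^{-1}-\alpha_i).
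\]
This function on $G$ is non--zero exactly where $N_g=0$. So the Gram matrix has rank $2j_G$, and the $v_\beta$ span $V^\odd$.

If $m_i>2$, then $\alpha_i\neq\alpha_k^{-1}$ for all $k$, and so $\eta(v_\beta,v_{\beta\alpha_i})\ne0$. Any two of the $\alpha_i$ generate $\hG$. Therefore the non--orthogonality graph of the $v_\beta$ is connected.

Suppose that $\mathrm{Sym}^2W\subset\mathfrak g$, and that $v=v_\beta$ is not orthogonal to the subspace $W$. For $w\in W$ the bracket $[v^2,w^2]$ is a non--zero multiple of $\eta(v,w)\,vw$. The vectors $w$ with $\eta(v,w)\neq0$ span $W$, so $\mathrm{Sym}^2(W+\CC v)\subset\mathfrak g$. By induction along the graph, $\mathfrak g=\mathfrak{sp}(V^\odd)$.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Let $A'$ be any triple of positive integers, $G$ any group of diagonal symmetries of $f$, and $c_0\in D\setminus\{0\}$. There is a $\hG$--equivariant isomorphism of formal Frobenius supermanifolds
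\[
 M^\infty_{(f,G)}\cong M_\cC
\]
that extends \eqref{eq:inv}. The same holds for every formal Frobenius supermanifold with the four properties of Proposition~\ref{prop:props}.
\end{theorem}

\begin{corollary}
If $j_G=0$, then $M^\infty_{(f,G)}$ is a germ of $M_{\PP^1_{A,\Lambda}}$ and is generically semisimple. If $j_G>0$, then no primitive form of $\MF_G(f)$ gives a Frobenius manifold whose even part is a germ of $M_{\PP^1_{A,\Lambda}}$.
\end{corollary}
\begin{proof}
The big quantum cohomology of an orbifold projective line is generically semisimple \cite{Ke}. If $j_G>0$, then $H\circ H=0$ identically by \eqref{eq:deg0}. By (C1) the product does not depend on the primitive form.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first check that $M_\cC$ has the four properties. Until the end of Section~\ref{sec:axis}, $V$ is the orbifold cohomology of $\cC$.

The grading comes from the deck group, and the invariant sector is \eqref{eq:inv}. For $N_g=0$, the $g$--eigenspace in $H^1(\cC)$ is the cohomology of a rank one local system on a thrice punctured sphere with three non--trivial monodromies. It is a line, and these $2j_G$ lines exhaust $H^1(\cC)$. The $\Sp$--invariance is visible in \eqref{eq:deg0}. The axis sectors remain.

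\subsection{The limit $c=0$}
\begin{lemma}\label{lem:limit}
\begin{itemize}
\item[(a)] For $g\in K_i\setminus\{\id\}$, the kernel of $\rho_i$ annihilates $V_g$ along $\cS^G$.
\item[(b)] Over the fraction field of $\cO_{\cS^G}$, the map $(\rho_i)_{i\in I}$ is onto $\prod_{i\in I}\Jac(P_i)$. The operator $E\circ$ has no common eigenvalue on its kernel and its image.
\item[(c)] For the degree zero part of \eqref{eq:deg0}, the algebra $V^\ev$ is generically the product of a semisimple algebra and a two--dimensional local algebra. The character of the latter is $dt_0$.
\end{itemize}
\end{lemma}
\begin{proof}
The maps $\rho_i$ and the products are defined over $\cR$, so we may work over $\CC[[s,c]]$. In the Jacobian algebra of $F$, the frame $(\p_s,c\p_c)$ reads $1$, $x_i^j$, $h$, where $h=c^{-1}x_1x_2x_3$. By Theorem~\ref{thm:trivial} its span over $\cR$ is closed under the product. The relations
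\[
 h=x_ip_i'(x_i),\qquad x_ix_k=c\,p_l'(x_l)\qquad(\{i,k,l\}=\{1,2,3\})
\]
hold in this span. Note that $x_i=h$ if $a_i'=1$. Modulo $c$ they give $x_ix_k=0$, and then $hx_i=0$ and $h^2=0$ (cf.\ \cite{ShT}).

Let $\cT=V_\id\otimes\CC[[s,c]]$ and $y_i=x_i^{m_i}$. Then $\cT/c$ has the basis $1$, $h$, $y_i^j$ with $0<j<a_i$. The relations are $y_iy_k=hy_i=0$ and $h=m_iy_iP_i'(y_i)$.

Let $\LL$ be the fraction field of $\CC[[s]]$, and put $L_i=\LL[y]/(P_i')$. This is zero if $a_i=1$. Otherwise it is a field with basis $y,\dots,y^{a_i-1}$. We get
\begin{equation}\label{eq:limit}
 (\cT/c)\otimes\LL\cong\LL[h]/(h^2)\times L_1\times L_2\times L_3 ,
\end{equation}
and in this algebra $\Ann(h)/(h)=\prod_iL_i$.

Now describe the same limit by \eqref{eq:deg0}. Modulo $c$ we have $h=|G|H$. In the degree zero algebra $V^\ev$, the quotient $\Ann(H)/(H)$ is a direct sum of ideals $\fu_p$, where $\fu_p$ is spanned by the $\Delta_{p,j}$. Along $\cS^G$ its invariant part is $\bigoplus_i\fu_i$, where $\fu_i$ is the diagonal in $\bigoplus_{p\mapsto i}\fu_p$.

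Thus $\fu_i\otimes\LL$ is an ideal of dimension $a_i-1$ in $\prod_kL_k$. If $a_i>1$, it contains $\p/\p t_{i,m_i}$. This element equals $y_i$ modulo $s$ and $h$, so its component in $L_i$ is non--zero. Hence $\fu_i\otimes\LL=L_i$.

The projections $\fu_i\to\fu_p$ are algebra isomorphisms. So each $\fu_p$ is generically semisimple, which proves (c). It also follows that the unit of $L_i$ acts as the identity on $\fu_p\otimes\LL$ for $p\mapsto i$.

Lift the units of the $L_i$ to orthogonal idempotents $\epsilon_i\in\cT\otimes\LL[[c]]$. For $i\in I$, the reduction of $\rho_i$ modulo $c$ is the projection onto $L_i$. By Nakayama's lemma, $\rho_i$ is an isomorphism on the factor cut out by $\epsilon_i$, and its kernel is generated by $1-\epsilon_i$.

For $g\in K_i\setminus\{\id\}$, the module $V_g$ embeds modulo $c$ in $\bigoplus_{p\mapsto i}\fu_p$. So $\epsilon_i$ acts on $V_g\otimes\LL[[c]]$ by an idempotent congruent to the identity, that is, by the identity. This proves (a), and also the surjectivity in (b).

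Finally, the eigenvalues of $E=[F]$ on the factors of \eqref{eq:limit} are $s_0$ and the critical values of the $P_i$. The critical values of $P_i-s_0$ are non--constant algebraic functions of $s_{i,\bullet}$ alone. So different factors have disjoint spectra, which completes (b).
\end{proof}

\subsection{Axis sectors of Gromov--Witten theory}\label{sec:axis}
\begin{proposition}
The manifold $M_\cC$ has the axis sectors property.
\end{proposition}
\begin{proof}
Fix $i\in I$ with $a=a_i>1$. By deformation invariance, $\cF_\cC$ is symmetric under all permutations of the $n_i$ points over $i$. These permutations fix $V_\id$ pointwise.

The sum of the $V_g$ with $g\in K_i\setminus\{\id\}$ is the isotypic component $\mathrm{St}\otimes U$ of the standard representation of this symmetric group. Here $U$ has the basis $\Delta_1,\dots,\Delta_{a-1}$, and $\mu\Delta_j=(j/a-1/2)\Delta_j$. Each $V_g$ is the tensor product of a line in $\mathrm{St}$ with $U$. By Schur's lemma, a vector $v\in\cT_{\cS^G}$ acts as $1\otimes C_v$. The operator $C_v$ is self--adjoint for the form $(\Delta_j,\Delta_k)=\delta_{j+k,a}$.

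We again work over $\CC[[s,c]]$. We have $C=dX$, where $X$ is a matrix of second derivatives of $\cF_\cC$, and $X_{jk}$ has degree $1-(j-k)/a$. By Lemma~\ref{lem:limit}(a), $C$ comes from an action of $\Jac(P_i)$. In the notation of Section~\ref{sec:An} we have $\rho_i(v)=\sum_l(\p_vb_l)w^l$. Hence
\[
 dX=\sum_{l=0}^{a-2}w^l\,db_l .
\]
The $b_l$ are part of a coordinate system, so $X$ is a function of $b$ alone.

At $s=c=0$ the product is the Chen--Ruan product, so $w^l\Delta_1=\Delta_{l+1}$ there. The components $\tau'_j$ of $X\Delta_1$ are therefore coordinates on the $b$--space, with $\tau'_j=b_{j-1}+O(b^2)$. They are flat for the metric
\[
 (C_v\Delta_1,C_{v'}\Delta_1)=\ell\big(\rho_i(v)\rho_i(v')\big),\qquad \ell(\phi):=(\Delta_1,\phi\,\Delta_1).
\]

The function $\ell(w^l)=\p X_{a-1,1}/\p b_l$ has degree $(l+2-a)/a$, and all the $b_l$ have positive degree. So it is $0$ for $l<a-2$ and $1$ for $l=a-2$. Thus $\ell$ is a constant multiple of the residue, and $\tau_j'=\tau_j$.

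It follows that $\Delta_j=\p_{\tau_j}(X\Delta_1)=\phi_j\Delta_1$. So the module isomorphism $\phi\mapsto\phi\,\Delta_1$ takes the flat basis to the basis $\Delta_j$.
\end{proof}

\subsection{The product along the invariant sector}
Let $(V,\eta,\circ)$ be $M_\cC$, and let $(V',\eta',\circ')$ be any manifold with the four properties. We identify their even parts, using the invariant sector and the bases of the axis sectors. Then $e$ and $\mu$ agree. So does $E$, since $E(0)\in V_\id$. Along $\cS^G$, multiplication by elements of $V_\id$ agrees as well.

Let $\KK$ be an algebraic closure of the fraction field of $\cO_{\cS^G}$. The derivations $\p_v$, $v\in V_\id$, extend to $\KK$, and their field of constants is $\CC$.

\begin{proposition}\label{prop:along}
After rescaling the identification on each axis sector by a constant, we have $\eta=\eta'$ on $V^\ev$, and the two products on $V^\ev$ agree along $\cS^G$. Moreover
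\[
 V^\ev\otimes\KK=B\times\KK^n\qquad\text{with }B\subset V_\id\otimes\KK,
\]
and $E\circ$ has disjoint spectra on the two factors.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:limit}(b), $V_\id\otimes\KK=B\times\prod_\xi\KK\epsilon_\xi$. Here $\xi$ runs over the roots of the $P_i'$ with $i\in I$, and $B$ is the kernel of $(\rho_i)$. By the axis sectors property, for both products
\[
 V^\ev\otimes\KK=B\times\prod_\xi W_\xi,\qquad W_\xi=\bigoplus_{g\in K_i}W_{\xi,g},
\]
where $W_\xi$ is the image of $\epsilon_\xi$ and each $W_{\xi,g}$ is a line. Elements of $V_\id\otimes\KK$ act on $W_\xi$ by scalars. This gives the assertion on the spectra.

\smallskip\noindent{\bf Step 1: $W_\xi$ is semisimple.}
The metric is non--degenerate on $W_\xi$, and pairs $W_{\xi,g}$ with $W_{\xi,g^{-1}}$. For non--zero $w,w'$ in these two lines, $\eta(e,w\circ w')=\eta(w,w')\ne0$. So $w\circ w'$ is a non--zero multiple of $\epsilon_\xi$, and $w$ is invertible in $W_\xi$.

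Taking $g$ to be a generator of $K_i$ and rescaling $w$, we get $W_\xi=\KK[w]/(w^{n_i}-1)$. The group $\hG$ permutes the primitive idempotents transitively. So each of them has square norm $\kappa^2=\eta(\epsilon_\xi,\epsilon_\xi)/n_i$. The same argument applies to $\circ'$, with the same $\kappa$.

\smallskip\noindent{\bf Step 2: normalized idempotents are flat.}
For $v\in V_\id$ put $D_v=\epsilon_\xi\circ\p_v$. This connection on $W_\xi$ preserves the grading and is the same for both structures.

Let $\epsilon\ne\tilde\epsilon$ be primitive idempotents of $W_\xi$. Let $\varphi(\cdot,\cdot,\cdot)$ be the fourth derivative of the potential with one argument equal to $\epsilon$. Differentiating $\epsilon\circ\epsilon=\epsilon$ and pairing with $\tilde\epsilon$ gives $\eta(\p_v\epsilon,\tilde\epsilon)=\varphi(v,\epsilon,\tilde\epsilon)$. The derivative of the associativity equation is
\begin{multline*}
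 \varphi(v_1\circ v_2,v_3,v_4)+\varphi(v_1,v_2,v_3\circ v_4)\\
 =\varphi(v_1\circ v_3,v_2,v_4)+\varphi(v_1,v_3,v_2\circ v_4).
\end{multline*}
Let $v$ act on $W_\xi$ by the scalar $\lambda$, and take $v_1=v-\lambda e$, $v_2=\tilde\epsilon$, $v_3=v_4=\epsilon$. Only the second term survives. As $\varphi(e,\cdot,\cdot)=0$, we get $\eta(\p_v\epsilon,\tilde\epsilon)=0$. The vector $\epsilon/\kappa$ has constant norm, so $D_v(\epsilon/\kappa)=0$.

\smallskip\noindent{\bf Step 3: comparison.}
By Step 2, the space of $D$--flat vectors in $W_\xi$ is the complex span of the $\epsilon/\kappa$, for either structure. So it is closed under both $\kappa\,\circ$ and $\kappa\,\circ'$. For each of these products it is isomorphic to $\CC[K_i]$ as a graded algebra. Hence there are $\nu_g\in\CC^*$, with $\nu_\id=1$, such that
\[
 w\circ'w'=\frac{\nu_g\nu_{g'}}{\nu_{gg'}}\;w\circ w',\qquad w\in W_{\xi,g},\ w'\in W_{\xi,g'} .
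\]
Both products are defined over $\cO_{\cS^G}$, and $P_i'$ is irreducible. By Galois conjugation, the same constants serve for all roots $\xi$ of $P_i'$.

Rescaling $V_g$ by $\nu_g$ therefore makes the products equal. The metrics then agree too. Indeed, $\eta(w,w')=\eta(e,w\circ w')$, and $\eta(e,\cdot)$ vanishes on the twisted sectors.
\end{proof}

\subsection{Extension to the even part}
In this subsection $V$ is an even space over a field $k$ of characteristic zero. We write $R$ for the ring of formal functions on $V$ and $\fm$ for its maximal ideal. The first lemma is standard in the semisimple case.

\begin{lemma}\label{lem:psi}
Let $\epsilon$ be a non--zero idempotent vector field of a formal Frobenius manifold such that $v\circ\epsilon=\lambda(v)\epsilon$ for all $v$. Put $u=\lambda(E)$. There is a series of vector fields $\psi=\sum_{n\ge0}\psi_nz^n$, with $\psi_0\in R\epsilon$ and $\psi_0(0)=\epsilon(0)$, such that
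\begin{equation}\label{eq:psi}
 z\p_v\psi=(\lambda(v)-v\circ)\psi,\qquad (z^2\p_z+z\mu)\psi=(E\circ{}-u)\psi .
\end{equation}
\end{lemma}
\begin{proof}
For $v\in V$ put $Q_v=z\p_v+v\circ$, and put $Q=z^2\p_z+z\mu-E\circ$. Flatness of the Dubrovin connection means that $[Q_v,Q_{v'}]=0$ and $[Q,Q_v]=zQ_v$.

Take $v=\epsilon(0)$. Modulo $\fm$, the operator $v\circ$ is $1$ on $R\epsilon$ and $0$ on its orthogonal complement. Solving order by order in $z$, we lift this decomposition to a $Q_v$--stable decomposition $\mathcal L\oplus\mathcal L'$ of $V\otimes R[[z]]$. The off--diagonal parts of $Q_{v'}$ and $Q$ are $R[[z]]$--linear and commute with $Q_v$. Their lowest terms in $z$ commute with $v\circ$, so they vanish. Thus $\mathcal L$ is stable under the connection.

For a generator of $\mathcal L$ lifting $\epsilon$, the connection form is
\[
 z^{-1}\lambda-uz^{-2}dz+\nu z^{-1}dz+\beta,
\]
with $\nu\in R$ and $\beta$ regular. Here $\nu=\eta(\mu\epsilon,\epsilon)/\eta(\epsilon,\epsilon)=0$, since $\mu$ is skew. Flatness gives $\lambda=du$ and $d\beta=0$. Multiplying the generator by $\exp(-\int\beta)$ gives $\psi$.
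\end{proof}

The coefficient of $z$ in \eqref{eq:psi} reads
\begin{equation}\label{eq:psi1}
 \p_v\psi_0=(\lambda(v)-v\circ)\psi_1,\qquad \mu\psi_0=(E\circ{}-u)\psi_1 .
\end{equation}
In particular $\eta(\psi_0,\psi_0)$ is constant.

\begin{proposition}\label{prop:rigid}
Let $\cF,\cF'$ be formal Frobenius potentials on $V$ with the same $\eta$, $e$, $E$, and the same algebra $B\times k^n$ at the origin. Suppose that $E(0)\circ$ has disjoint spectra on $B$ and $k^n$, and that $\cF|_B=\cF'|_B$. Then $\cF=\cF'$.
\end{proposition}

The eigenvalues on $k^n$ may coincide with each other, and $B$ is arbitrary.

\begin{proof}
Assume that $\circ\equiv\circ'$ modulo $\fm^r$ for some $r\ge1$. We prove this modulo $\fm^{r+1}$.

Lift a primitive idempotent $\epsilon(0)$ of $k^n$ to idempotents $\epsilon,\epsilon'$ of the two products, and take $\psi,\psi'$ from Lemma~\ref{lem:psi}. Modulo $\fm^r$ we have $\epsilon\equiv\epsilon'$, $\lambda\equiv\lambda'$ and $u\equiv u'$. Also $\psi_0\equiv\psi_0'$, because their norms are equal constants.

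We claim that $\psi\equiv\psi'$ modulo $\fm^r$. If not, let $w=\sum_{l\ge l_0}w_lz^l$, with $w_{l_0}\ne0$, be the coefficient in $\psi'-\psi$ of a monomial of least degree. Then $l_0\ge1$, and $w$ solves the second equation of \eqref{eq:psi} at the origin. With $Y=E(0)\circ{}-u(0)$ this gives
\[
 Yw_{l_0}=0,\qquad (l_0+\mu)w_{l_0}=Yw_{l_0+1}.
\]
By the hypothesis on the spectra, $W=\ker Y$ is spanned by idempotents of $k^n$. So $\eta|_W$ is non--degenerate, and the image of $Y$ is $W^\perp$. Applying \eqref{eq:psi1} to each of these idempotents gives $\mu W\subset W^\perp$. Hence $l_0w_{l_0}\in W\cap W^\perp=0$, a contradiction.

The first equation of \eqref{eq:psi1} now gives $\psi_0\equiv\psi_0'$ modulo $\fm^{r+1}$. Multiplication by $\epsilon$ is the orthogonal projection onto $R\psi_0$, and $\epsilon$ is the projection of $e$. The same holds for $\epsilon'$. It follows that
\[
 \epsilon(0)\circ v\equiv\epsilon(0)\circ'v\pmod{\fm^{r+1}}\qquad\text{for all }v.
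\]
So the part of $\cF'-\cF$ of degree $r+3$ is annihilated by all derivatives along $k^n$. It vanishes on $B$, hence it is zero.
\end{proof}

We return to $M_\cC$ and $V'$. Taylor expansion at the generic point of $\cS^G$ is the map
\[
 \phi\longmapsto\sum_\beta(\p^\beta\phi)|_{V_\id}\,\frac{x^\beta}{\beta!},
\]
where $x$ denotes linear coordinates on $V^\ev\otimes\KK$. It is an injective ring homomorphism and commutes with derivatives. It turns the two even potentials into Frobenius potentials over $\KK$.

These agree on $V_\id\otimes\KK$, which contains $B$. By Proposition~\ref{prop:along} they satisfy the other hypotheses of Proposition~\ref{prop:rigid}. So the even parts are isomorphic. This proves Theorem~\ref{thm:main} when $j_G=0$.

\subsection{The odd variables}\label{sec:odd}
Let $j_G>0$. Then $\chi_{A'}\le0$, so the base point has $t_0=t_{p,j}=0$. Identify the two odd spaces by a $G$--graded isometry.

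The $\Sp$--invariants of the exterior algebra are the polynomials in $\sigma$. So the potential of $V'$ is
\[
 \cF'=\sum_{k=0}^{j_G}\cF_k\,\sigma^k ,
\]
where the $\cF_k$ depend on the even variables. We know that $\cF_0$ is the even part of \eqref{eq:deg0}. For $k\geq2$, the function $\cF_k$ is independent of $t_0$ and satisfies $E\cF_k=(2-k)\cF_k$. We must show that $d\cF_1=dt_0$ and that $\cF_k=0$ for $k\ge2$.

Write $\sigma=\theta_1\theta_2+\sigma'$ and put
\[
 \phi=\p_{\theta_2}\p_{\theta_1}\cF'=\sum_{k\ge1}k\,\cF_k\,(\sigma')^{k-1}.
\]
The gradient of $\phi$ is $\pm\p_{\theta_1}\circ'\p_{\theta_2}$. This vector is isotropic, because $\p_{\theta_1}\circ'\p_{\theta_1}=0$. Separating the even and odd derivatives, we obtain
\begin{equation}\label{eq:eik}
 \eta^{-1}(d_\ev\phi,d_\ev\phi)\pm2\sigma'\Big(\frac{\p\phi}{\p\sigma'}\Big)^2=0 .
\end{equation}
The sign plays no role.

At $\theta=0$, an even vector $v$ acts on the odd space by the scalar $\p_v\cF_1$. So $d\cF_1$ is a character of the even algebra, and it is isotropic by \eqref{eq:eik}. The character of a semisimple factor with primitive idempotent $\epsilon$ has square norm $1/\eta(\epsilon,\epsilon)\neq0$. By Lemma~\ref{lem:limit}(c), $d\cF_1=dt_0$.

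Suppose that $k$ is minimal with $2\le k\le j_G$ and $\cF_k\ne0$. We have $(\sigma')^{k-1}\neq0$, and its coefficient in \eqref{eq:eik} gives
\begin{equation}\label{eq:ric}
 \p_{t_H}\cF_k=0\quad\text{if }k>2,\qquad \p_{t_H}\cF_2=\pm2\cF_2^2\quad\text{if }k=2 .
\end{equation}
Let $b(t_H)\ne0$ be the coefficient in $\cF_k$ of a shortest monomial in the $t_{p,j}$. Let $d\ge0$ be the Euler degree of this monomial. Homogeneity says that
\[
 \chi_\cC\,b'+(d+k-2)\,b=0 .
\]
If $k>2$ or $d>0$, then \eqref{eq:ric} gives $b'=0$, and so $b=0$. If $k=2$ and $d=0$, then $b'=0$, since $j_G\ge2$ forces $\chi_\cC<0$. Then \eqref{eq:ric} gives $b^2=0$. Both cases are contradictions.

Thus $\cF'=\cF_\cC$, and Theorem~\ref{thm:main} is proved. \qed

\section{Examples}\label{sec:examples}

\subsection{$A'=(2,3,3)$ with $G=K_1\cong\ZZ/3$}
Here $\cC=\PP^1_{2,2,2}$, and Lemma~\ref{lem:limit}(a) can be checked by hand. The potential is recorded in \cite[Section 3]{BT}:
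\[
 \cF_\cC=\frac{t_0^2t_H}2+\sum_{k=1}^3\Big(\frac{t_0t_k^2}4-\frac{t_k^4}{96}+\frac{q^2t_k^2}2\Big)+q\,t_1t_2t_3+\frac{q^4}4 .
\]
Along $t_1=t_2=t_3=t$, the eigenvalues of $E\circ$ on $V_\id$ are
\[
 u=t_0+2q^2-2qt-t^2/4,\qquad t_0+3qt\pm2\sqrt{q(t+q)^3}.
\]
With $s=s_{1,1}$ and $q=c^3$, the critical values of the invariant unfolding are
\[
 s_0-s^2/4,\qquad s_0+9qs+54q^2\pm2\sqrt{q(s+9q)^3}.
\]
They match under the mirror map $t=s+8q$, $t_0=s_0+6qs+30q^2$.

On each twisted sector $X=2(\p_1^2-\p_1\p_2)\cF_\cC=u$. In the coordinates of the unfolding this is $s_0-s^2/4$, the critical value of $P_1$. All dependence on $c$ cancels.

\subsection{$A'=(4,4,4)$ with $G\cong\ZZ/4$}
Let $G$ be generated by $\mathrm{diag}(\sqrt{-1},\sqrt{-1},-1)$. Then $A=(2,2)$ and $j_G=1$. The mirror is an elliptic curve with two points of order two, not the line $\PP^1_{2,2}$. The potential of $M^\infty_{(f,G)}$ is
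\[
 \frac{t_0^2t_H}2+t_0\theta_1\theta_2+\frac{t_0}4(t_1^2+t_2^2)-\frac1{96}(t_1^4+t_2^4).
\]
The even twisted coordinate is $t_1-t_2$.

\subsection{$A'=(2g+1,2g+1,2g+1)$ with $G\cong\ZZ/(2g+1)$}
Let $G$ act with weights $(1,1,-2)$, where $g\ge1$. Then $\cC$ is a smooth curve of genus $g$, and the potential is $t_0^2t_H/2+t_0\sigma$. For $g\geq 2$ these are the Landau--Ginzburg orbifolds for which Seidel \cite{Se} and Efimov \cite{Ef} proved homological mirror symmetry.

\end{document}
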